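# A short proof of the cocharge–betrayal formula for Macdonald polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaliszewski and Morse showed that the modified Macdonald polynomial $\tilde H_\mu$ is the generating function of colored tabloids weighted by betrayal and cocharge. They deduced this from the equivalent Haglund–Haiman–Loehr formula. We prove both formulas from the definition of $\tilde H_\mu$. We treat the colored letters as square-zero variables that commute up to scalars. Symmetry and the two triangularity axioms then become three short computations with one product $E(x)=\prod_u(1+xy_u)$. The proof uses no LLT polynomials, quasisymmetric functions, signed fillings or sign-reversing involutions.

## 1. The theorem

Fix a partition $\mu$ of $n$, with conjugate $\mu'$. We work with symmetric functions of degree $n$ over $\mathbb Q(q,t)$. It suffices to use variables $x_1,\dots,x_N$ for arbitrary $N\ge n$.

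**Macdonald polynomials.** Write $f[X(s-1)]$ for the image of $f$ under the $\mathbb Q(q,t)$-algebra map $p_r\mapsto(s^r-1)p_r$, and write $\le$ for dominance order. We use the standard definition [Hai; HHL05, §§1, 5]: the $\tilde H_\mu$ form the basis satisfying

- **(Q)** $\tilde H_\mu[X(q-1)]\in\operatorname{span}\{m_\rho:\rho\le\mu'\}$;
- **(T)** $\tilde H_\mu[X(t-1)]\in\operatorname{span}\{m_\rho:\rho\le\mu\}$;
- **(N)** the coefficient of $x_1^n$ in $\tilde H_\mu$ is $1$.

The Appendix also derives the theorem from Macdonald's original definition.

**Colored letters.** Identify the colored letter $i_j$, for $1\le j\le\mu_i$, with the cell of $\mu$ in row $i$ and column $j$. Row 1 is at the bottom. For $u=i_j$ put
$$a(u)=\mu_i-j,\qquad l(u)=\mu'_j-i,\qquad u^-=(i-1)_j,$$
where $0_j$ means a special symbol $\star$. Let $\prec$ be the reading order on cells: rows from top to bottom, each from left to right. It is the reverse of the prismatic order of [KM].

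**Colored tabloids.** A *colored tabloid* of weight $\mu$ is a sequence $T=(T_1,\dots,T_N)$ of disjoint, possibly empty sets whose union is the set of cells. Its shape is $(|T_1|,\dots,|T_N|)$. Its *word* lists $T_1$, then $T_2$, and so on, each in reading order. Writing this word clockwise on a circle, starting just after a point $\star$, gives the *circloid* of [KM].

The two statistics depend only on the word.

- The **betrayal** is the number of pairs $u\prec v$ in a common row of $\mu$ such that $v$ lies on the clockwise arc from $u^-$ to $u$.
- The **cocharge** is the sum of $l(u)+1$ over the cells $u$ outside row 1 such that $u^-$ comes before $u$ in the word. This is the sum, over all colors $j$, of the Lascoux–Schützenberger cocharge of the letters of color $j$ read counterclockwise.

**Theorem** (the main theorem of [KM]). *For every partition $\mu$,*
$$\tilde H_\mu(x;q,t)=C_\mu:=\sum_T q^{\operatorname{betrayal}(T)}\,t^{\operatorname{cocharge}(T)}\,x^{\operatorname{shape}(T)},$$
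*where $T$ runs over the colored tabloids of weight $\mu$.*

## 2. Earlier proofs, and what is new

The proof in [KM] is a weight-preserving bijection from colored tabloids to fillings of $\mu$, followed by a citation of the formula conjectured by Haglund [Hag] and proved by Haglund, Haiman and Loehr [HHL05]. The difficulty lies in that formula.

The simplest complete proof known to me is the original one in [HHL05]. Later proofs need more theory. The one in [HHL08] goes through nonsymmetric Macdonald polynomials, and the recent one of Cho and Oh [CO] uses the action of the Carlsson–Mellit algebra on a fixed-point basis. Loehr [Loe] presents a bijective version of the symmetry argument of [HHL05], and still describes that step as hard.

Like [HHL05], we verify (Q), (T) and (N). The simplification is in each of the four substantial steps.

| Step | In [HHL05] | Here |
|---|---|---|
| Symmetry | Expansion in LLT polynomials, whose symmetry is proved in a separate appendix | A visibly symmetric product formula for $E(x)E(z)$ |
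| Plethysm | Standardization, quasisymmetric expansion and superization | Replace $E(x)$ by $E(x)^{-1}E(sx)$ |
| (Q) | An involution on signed fillings | Multiply out $E(x)^{-1}E(qx)$ |
| (T) | A second involution, for a second order on the signed alphabet | Rotate the circle, then cancel a factor against its inverse |

The theorem is not new; the contribution is the proof. Its main new ingredient, to my knowledge, is the rotation argument for (T) in Lemma 4. All four steps take place in one algebra and are proved in full.

Several ideas are borrowed.

- The count in Lemma 1(a) is the triple count of [HHL05, §2]. Lemma 3 is an algebraic form of the reduction to non-attacking fillings in that paper.
- The weights $\omega_{uv}$ also appear in the weighted Dyck paths of [CM].
- Building symmetric functions from commuting products such as $E(x)$ is the method of Fomin and Greene [FG], applied to LLT polynomials by Lam [Lam]. The commutativity in Lemma 2 is a special case of a theorem of Kirillov and of Blasiak–Fomin [BF, Theorem 2.1]. We prove it directly.
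- Lemma 1(b) is a colored version of the rotation property of cocharge [LS]. Twisted traces are used for Macdonald polynomials, in a different way, in [CGW].

## 3. Proof of the theorem

### 3.1. The algebra

Say that $u$ *attacks* $v$ if $v$ is to the right of $u$ in the same row, or $v$ is in the row just below $u$ and strictly to its left. For $u\prec v$ put
$$
\omega_{uv}=\begin{cases}
q&\text{if $u$ attacks $v$},\\
t^{\,l(u)+1}q^{-a(u)}&\text{if } v=u^-,\\
1&\text{otherwise.}
\end{cases}
$$
Consider the interval of the reading order from $u$ to $u^-$, or from $u$ to the last cell if $u$ is in row 1. In it, each cell attacks every later cell, except for the pair $(u,u^-)$. Hence
$$u\prec v\prec w\ \text{ and }\ \omega_{uw}\ne1\quad\Longrightarrow\quad u\text{ attacks }v\ \text{ and }\ v\text{ attacks }w.\tag{1}$$

Let $A$ be the $\mathbb Q(q,t)$-algebra with one generator $y_u$ for each cell and relations
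$$y_u^2=0,\qquad y_vy_u=\omega_{uv}\,y_uy_v\quad(u\prec v).$$
Products over cells are always taken in reading order. Like an exterior algebra, $A$ has the basis $y_S=\prod_{u\in S}y_u$, indexed by sets $S$ of cells. Let $\tau(f)$ be the coefficient in $f$ of the top basis element $\prod_u y_u$.

Adjoin central variables $x,z,x_1,\dots,x_N$, and set
$$E(x)=\prod_u(1+xy_u)=\sum_S x^{|S|}y_S.$$
A monomial with a repeated generator is zero. So for any $f$ and central $\alpha,\beta$,
$$(1+\alpha y_u)\,f\,(1+\beta y_u)=f+\alpha\,y_uf+\beta\,fy_u.\tag{2}$$
In particular, $(1+xy_u)^{-1}=1-xy_u$.

**Lemma 1.**

(a) *If the word $\pi=u_1\cdots u_n$ lists each cell once, then*
$$\tau(y_{u_1}\cdots y_{u_n})=q^{\operatorname{betrayal}(\pi)}\,t^{\operatorname{cocharge}(\pi)}.$$

(b) *There is an automorphism $\theta:y_u\mapsto c_uy_u$ of $A$, with $c_u=t$ for all $u$ outside row 1, such that $\tau(fg)=\tau(\theta(g)f)$ for all $f,g$.*

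*Proof.* (a) Let $\chi(v,u)$ be $1$ if $v$ comes before $u$ in $\pi$, and $0$ otherwise. Sorting the generators shows that the left side is $\prod_{u\prec v}\omega_{uv}^{\chi(v,u)}$. Its exponent of $t$ is the cocharge.

For the exponent of $q$, take $u\prec v$ in a common row. If this is row 1, the pair contributes $\chi(v,u)$ to the betrayal. Otherwise it contributes
$$\chi(v,u)+\chi(u^-,v)-\chi(u^-,u),$$
as one checks in the two cases $\chi(u^-,u)=0,1$. Sum over all such pairs. The first terms account once for each attacking pair within a row. The second terms account once for each attacking pair $(v,u^-)$ in adjacent rows. The third term occurs $a(u)$ times for each $u$. The total is the exponent of $q$.

(b) Let $y'$ be the product of all generators except $y_u$, and put $c_u=\tau(y'y_u)/\tau(y_uy')$, a nonzero scalar. Then $\tau(fy_u)=c_u\tau(y_uf)$ for all $f$, since both sides vanish on the other basis elements. Moving generators one at a time gives $\tau(fg)=\tau(\theta(g)f)$.

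Suppose $u$ is outside row 1. Moving $u$ from the start of a word to its end carries it across $\star$ and preserves the cyclic order of the letters. The betrayal is unchanged, because $\star$ matters only for pairs in row 1. The cocharge gains $l(u)+1$ from $u$ and loses $l(u)$ from the cell above $u$; if there is no such cell, then $l(u)=0$. So $c_u=t$ by (a). ∎

Choosing a term $x_r^{|T_r|}y_{T_r}$ from each $E(x_r)$ and applying Lemma 1(a) gives
$$C_\mu=\tau\big(E(x_1)\cdots E(x_N)\big).\tag{3}$$

### 3.2. Symmetry and plethysm

Write $[f,g]=fg-gf$ and $K_u=\sum_{v\succ u}[y_v,y_u]$.

**Lemma 2.** *We have*
$$E(x)E(z)=\prod_u\big(1+(x+z)y_u+xzK_u\big).$$
*In particular, $E(x)E(z)=E(z)E(x)$.*

*Proof.* If $u\prec v\prec w$, then $y_v$ commutes with $[y_w,y_u]=(\omega_{uw}-1)y_uy_w$. Indeed, either this element is zero, or (1) gives $y_vy_uy_w=q\,y_uy_vy_w=y_uy_wy_v$.

Put $E_u(x)=\prod_{v\succ u}(1+xy_v)$. Conjugate $y_u$ by the factors of $E_u(x)$, starting with the last. By (2), the factor indexed by $v$ acts as $f\mapsto f+x[y_v,f]$. It therefore adds $x[y_v,y_u]$ and fixes the commutators already added. Hence
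$$E_u(x)\,y_u=(y_u+xK_u)\,E_u(x).$$
Since $y_u^2=y_uK_u=0$, it follows that
$$
\begin{aligned}
(1+xy_u)E_u(x)\,(1+zy_u)E_u(z)&=(1+xy_u)(1+zy_u+xzK_u)\,E_u(x)E_u(z)\\
&=\big(1+(x+z)y_u+xzK_u\big)\,E_u(x)E_u(z).
\end{aligned}
$$
Apply this to each cell $u$ in reading order. ∎

Thus the coefficients of $E(x)$ commute. As $E(x)-1$ is nilpotent, we may write $\log E(x)=\sum_{r=1}^nL_rx^r$ with commuting nilpotent $L_r\in A$. Then (3) becomes
$$C_\mu=\tau\Big(\exp\sum_rL_r\,p_r\Big).$$
So $C_\mu$ is symmetric, and substituting $(s^r-1)p_r$ for $p_r$ gives
$$C_\mu[X(s-1)]=\tau\Big(\prod_{i=1}^NE(x_i)^{-1}E(sx_i)\Big),\tag{4}$$
where all $2N$ factors commute.

A symmetric polynomial of degree $n$ lies in $\operatorname{span}\{m_\rho:\rho\le\nu\}$ if, for every $k$, its total degree in $x_1,\dots,x_k$ is at most $\nu_1+\dots+\nu_k$. So the next two lemmas say that $C_\mu$ satisfies (Q) and (T).

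### 3.3. The $q$-triangularity

**Lemma 3.** *The degree of $C_\mu[X(q-1)]$ in $x_1,\dots,x_k$ is at most $\mu'_1+\dots+\mu'_k$.*

*Proof.* Call a set of cells *non-attacking* if none of its cells attacks another. We claim that $E(x)^{-1}E(qx)$ is a linear combination of terms $x^{|S|}y_S$ with $S$ non-attacking.

This element is obtained from $1$ by applying $f\mapsto(1-xy_w)f(1+qxy_w)$ for each cell $w$ in reading order. Let $S$ be a non-attacking set of cells preceding $w$. By (2), this step sends
$$y_S\ \longmapsto\ y_S+x\Big(q-\prod_{u\in S}\omega_{uw}\Big)\,y_{S\cup\{w\}}.$$
By (1), at most one $u\in S$ has $\omega_{uw}\ne1$. So if some cell of $S$ attacks $w$, the product equals $q$ and the new term vanishes. This proves the claim by induction.

A non-attacking set has at most one cell in each row. Hence a nonzero term of $\prod_{i\le k}E(x_i)^{-1}E(qx_i)$ uses at most $\min(k,\mu_r)$ cells of row $r$. Its degree is at most $\sum_r\min(k,\mu_r)=\mu'_1+\dots+\mu'_k$. Now use (4). ∎

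### 3.4. The $t$-triangularity

**Lemma 4.** *The degree of $C_\mu[X(t-1)]$ in $x_1,\dots,x_k$ is at most $\mu_1+\dots+\mu_k$.*

*Proof.* Let $Z$ be the product of the factors with $i>k$ in (4), for $s=t$. By commutativity and then Lemma 1(b),
$$C_\mu[X(t-1)]=\tau\big(E(tx_1)\cdots E(tx_k)\,Z\,E(x_k)^{-1}\cdots E(x_1)^{-1}\big)=\tau(W_kZ),$$
where
$$W_0=1,\qquad W_k=\theta(E(x_k))^{-1}\,W_{k-1}\,E(tx_k).$$

We show by induction that $W_k$ involves only generators from rows $1,\dots,k$. For $k\ge1$, write $E(x)=U(x)V(x)$, where $U$ contains the factors from rows above $k$ and $V$ contains the rest. Then $\theta(U(x))=U(tx)$ by Lemma 1(b). Also $U(tx_k)$ commutes with $W_{k-1}$, because generators whose rows differ by at least two commute. So $U(tx_k)$ cancels against its inverse, leaving
$$W_k=\theta(V(x_k))^{-1}\,W_{k-1}\,V(tx_k).\tag{5}$$
This completes the induction.

Each term of $W_k$ has the same degree in the $x$'s as in the $y$'s. That degree is at most $\mu_1+\dots+\mu_k$, the number of available generators. Since $Z$ does not involve $x_1,\dots,x_k$, the lemma follows. ∎

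### 3.5. Conclusion

We finish with the usual uniqueness argument. The map $f\mapsto f[X(t-1)]$ is invertible. So, by counting dimensions, the functions satisfying (T) for $\mu$ are exactly the linear combinations of the $\tilde H_\rho$ with $\rho\le\mu$. Likewise, those satisfying (Q) are the combinations of the $\tilde H_\rho$ with $\rho'\le\mu'$, that is, $\rho\ge\mu$.

By Lemmas 3 and 4, $C_\mu$ is therefore a scalar multiple of $\tilde H_\mu$. Since $\tau(E(x_1))=x_1^n$, the scalar is $1$ by (N). The theorem is proved. ∎

**Remark.** The Haglund–Haiman–Loehr formula follows at once. Encode $T$ by the filling $\sigma$ with $\sigma(u)=r$ for $u\in T_r$. Then (3) reads
$$\tilde H_\mu=\sum_\sigma\ \prod_u x_{\sigma(u)}\prod_{u\prec v,\ \sigma(u)>\sigma(v)}\omega_{uv}.$$
The last product is $q^{\operatorname{inv}(\sigma)}t^{\operatorname{maj}(\sigma)}$ by the definitions in [HHL05, §2].

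## Appendix. Macdonald's original definition

The proof above is complete. This appendix shows that it need not rely even on the existence of a basis satisfying (Q), (T), (N), or on the equivalence of these axioms with Macdonald's definition.

Macdonald's $P_\mu(x;q,t)$ [Mac, Chapter VI] are determined by $P_\mu\in m_\mu+\operatorname{span}\{m_\rho:\rho<\mu\}$ and by orthogonality for the symmetric form
$$\langle f,g\rangle_{q,t}=\big\langle f,\ g[X(1-q)/(1-t)]\big\rangle,$$
where $\langle\,,\rangle$ is the Hall inner product. With $n(\mu)=\sum_u l(u)$, one sets
$$J_\mu=\prod_u\big(1-q^{a(u)}t^{l(u)+1}\big)P_\mu,\qquad \tilde H_\mu=t^{n(\mu)}J_\mu\big[X/(1-t^{-1});q,t^{-1}\big].$$
Put $F_\mu=C_\mu[X(t-1)]$. With this definition, the theorem is equivalent to
$$F_\mu=\prod_u\big(t^{l(u)+1}-q^{a(u)}\big)\,P_\mu(x;q,t^{-1}).\tag{6}$$
Lemma 4 gives the required triangularity. It remains to check orthogonality and the coefficient of $x^\mu$.

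**Orthogonality.** We have $\langle F_\mu,F_\nu\rangle_{q,1/t}=t^n\langle F_\mu,C_\nu[X(1-q)]\rangle$. By Lemma 4, $F_\mu$ involves only Schur functions $s_\rho$ with $\rho\le\mu$. By Lemma 3 and $s_\rho[-X]=(-1)^ns_{\rho'}$, the second argument involves only $s_\rho$ with $\rho\ge\nu$. So the pairing vanishes unless $\nu\le\mu$. As the form is symmetric, it vanishes unless $\nu=\mu$.

**The coefficient of $x^\mu$.** Let $M_k$ be the coefficient of $x_1^{\mu_1}\cdots x_k^{\mu_k}$ in $W_k$. We want $\tau(M_\ell)$, where $\ell$ is the number of rows of $\mu$.

By the proof of Lemma 4, $M_{k-1}$ is a multiple of the product of all generators in rows below $k$. So when (5) is used to compute $M_k$, only the factors from row $k$ contribute, and each must supply its generator. By (2), $M_\ell$ is therefore obtained from $1$ by the steps
$$f\longmapsto t\,fy_u-c_u\,y_uf,$$
where $u$ runs through the rows from bottom to top, each from left to right. Consider the step at $u=i_j$, and write $a=a(u)$, $l=l(u)$.

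- If $i>1$, then $c_u=t$ and $fy_u=t^{l+1}q^{-a}\,y_uf$. Here a factor $q^{j-1}$ from row $i-1$ has cancelled a factor $q^{1-j}$ from row $i$. The step yields $t\,q^{-a}(t^{l+1}-q^a)\,y_uf$.
- If $i=1$, then $fy_u=q^{1-j}y_uf$ and $c_u=\prod_{v\succ u}\omega_{uv}\big/\prod_{v\prec u}\omega_{vu}=q^{a+1-j}t^{-l}$. The step yields $t^{-l}q^{1-j}(t^{l+1}-q^a)\,y_uf$.

The prefactors $t$ and $t^{-l}$ have product $t^{n-\mu_1}t^{-(n-\mu_1)}=1$. The prefactors $q^{-a}$ and $q^{1-j}$ have product $q^{-b}$, where $b=\sum_i\binom{\mu_i}2$. The final monomial lists the rows from top to bottom, each reversed, so $\tau$ takes the value $q^b$ on it. Hence $\tau(M_\ell)=\prod_u(t^{l(u)+1}-q^{a(u)})$, which proves (6). ∎

## References

[BF] J. Blasiak and S. Fomin, *Noncommutative Schur functions, switchboards, and Schur positivity*, Selecta Math. 23 (2017); arXiv:1510.00657.

[CGW] L. Cantini, J. de Gier and M. Wheeler, *Matrix product formula for Macdonald polynomials*, J. Phys. A 48 (2015); arXiv:1505.00287.

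[CM] E. Carlsson and A. Mellit, *A proof of the shuffle conjecture*, J. Amer. Math. Soc. 31 (2018), 661–697.

[CO] Y. Cho and J. Oh, *Haglund–Haiman–Loehr formula via Carlsson–Mellit algebra*, arXiv:2609.03840 (2026).

[FG] S. Fomin and C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998), 179–200.

[Hag] J. Haglund, *A combinatorial model for the Macdonald polynomials*, Proc. Natl. Acad. Sci. USA 101 (2004), 16127–16131.

[Hai] M. Haiman, *Macdonald polynomials and geometry*, in MSRI Publ. 38, Cambridge University Press, 1999.

[HHL05] J. Haglund, M. Haiman and N. Loehr, *A combinatorial formula for Macdonald polynomials*, J. Amer. Math. Soc. 18 (2005), 735–761; arXiv:math/0409538.

[HHL08] J. Haglund, M. Haiman and N. Loehr, *A combinatorial formula for nonsymmetric Macdonald polynomials*, Amer. J. Math. 130 (2008); arXiv:math/0601693.

[KM] R. Kaliszewski and J. Morse, *Colorful combinatorics and Macdonald polynomials*, arXiv:1710.00801 (2017).

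[Lam] T. Lam, *Ribbon Schur operators*, European J. Combin. 29 (2008); arXiv:math/0409463.

[Loe] N. A. Loehr, *An outrageous bijective proof of the $q,t$-symmetry property of Macdonald polynomials*, arXiv:2612.15693 (2026).

[LS] A. Lascoux and M.-P. Schützenberger, *Sur une conjecture de H. O. Foulkes*, C. R. Acad. Sci. Paris 286 (1978), 323–324.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
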